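\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Attaching Delaunay-type Ends without Matching Cauchy Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Silva Santos proved that a Delaunay-type end can be attached conformally to a compact nondegenerate manifold of positive constant scalar curvature, at any point where the Weyl tensor vanishes to order $\left[\frac{n-6}{2}\right]$. We give a short, self-contained proof of this theorem. On a ball of fixed radius, we insert an end into an arbitrary conformal factor without changing its error in the Yamabe equation. One application of Schauder's fixed point theorem on the compact manifold then gives the metric. The argument treats all dimensions at once and needs no rate of convergence for the Delaunay solutions.
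\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g_0)$ be a compact Riemannian manifold without boundary, $n\geq3$. The \emph{singular Yamabe problem} asks for a complete metric of constant scalar curvature, conformal to $g_0$, on the complement of a given closed set. We consider positive scalar curvature and a finite singular set.

On the round sphere, one singular point is impossible by the work of Caffarelli, Gidas and Spruck \cite{CGS}. Any larger finite set is possible, as shown by Schoen \cite{S} and, by another method, by Mazzeo and Pacard \cite{MP}. The ends of these metrics are modeled on the \emph{Delaunay metrics}
\[
v_\eps(t+\tau)^{\frac4{n-2}}(dt^2+d\theta^2)\quad\text{on }\R\times\Sph^{n-1},
\]
where $v_\eps$ is a periodic function whose minimum $\eps$ is called the necksize. We call an end \emph{asymptotically Delaunay} if, in suitable coordinates $(t,\theta)$, its metric differs from one of these by a tensor which decays exponentially as $t\to\infty$, as does each of its derivatives.

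A metric $g_0$ of scalar curvature $n(n-1)$ is \emph{nondegenerate about $1$} if $\Delta_{g_0}+n:C^{2,\alpha}(M)\to C^{0,\alpha}(M)$ is onto, or equivalently has trivial kernel. Byde \cite{By} attached an end to such a metric at a point near which it is conformally flat. Silva Santos replaced flatness by a condition on the Weyl tensor $W_{g_0}$ at the point itself. Our purpose is to give a simpler proof of his theorem.

\begin{mainthm}[Silva Santos, \cite{SS}]
Suppose that $g_0$ has scalar curvature $n(n-1)$ and is nondegenerate about $1$. Let $p\in M$ satisfy
\begin{equation}\label{weyl}
\nabla^kW_{g_0}(p)=0\quad\text{for }0\leq k\leq\left[\tfrac{n-6}{2}\right],
\end{equation}
which is no condition when $n\leq5$. Then there are $\eps_0>0$ and a family $g_\eps$, $0<\eps<\eps_0$, of complete metrics on $M\setminus\{p\}$ such that:
\begin{enumerate}
\item[i)] $g_\eps$ is conformal to $g_0$ and has scalar curvature $n(n-1)$;
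\item[ii)] $g_\eps$ is asymptotically Delaunay, with necksize $\eps$;
\item[iii)] $g_\eps\to g_0$ smoothly on compact subsets of $M\setminus\{p\}$ as $\eps\to0$.
\end{enumerate}
\end{mainthm}

The family is indexed by the necksize. As in \cite{SS}, where the last step is Brouwer's theorem, continuity in $\eps$ is not part of the statement.

The proof in \cite{SS} solves boundary value problems inside and outside a ball whose radius is a power of $\eps$. It then matches their Cauchy data in three stages. Matching is also used in the recent work of Li and Zhang \cite{LZ} on closed subsets of the sphere, and in that of Chen and Ma \cite{CM}. The latter paper treats two or more points in any conformal class of positive Yamabe constant, without condition (\ref{weyl}). Its metrics are built from small sums of Green's functions rather than from $g_0$, and the proof uses a reduced action and the positive mass theorem. An existence theorem allowing a single point is announced in \cite{HJWXZ}.

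We proceed as follows. Let $w$ be a positive conformal factor of class $C^{1,1/2}$, \emph{not assumed to solve any equation}. Near $p$ there is exactly one spherical solution $S$ of the flat Yamabe equation with the same value and gradient as $w$ at $p$. It is the limit, as $\eps\to0$, of Delaunay solutions $D$. We exchange $S$ for $D$, and find a small $\phi$ such that
\[
w+(D-S+\phi)\quad\text{has the same error in the Yamabe equation as}\quad w
\]
on a punctured ball whose radius does not depend on $\eps$. For $\eps=0$ this holds with $\phi=0$, whatever $w$ is. Consequently the inserted term $D-S+\phi$ tends to zero away from $p$, uniformly in $w$, by dominated convergence. Cutting it off leaves an equation for $w$ on the \emph{compact} manifold, with a small right hand side supported in a fixed annulus. Nondegeneracy and Schauder's theorem solve that equation.

The parameters of the end are thus read off from $w$, and there is nothing to match. We need no Poisson operators, no Green's function, no weighted estimates outside the ball, and no expansion in powers of $\eps$. Nor do we quote the uniform linear estimate of \cite{MP}, on which \cite{SS} relies; the version needed here has a short direct proof. Apart from the phase portrait of one ODE and textbook analysis \cite{GT}, we use only the existence of conformal normal coordinates \cite{LP}.

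Several ingredients come from earlier work. The family of deformed Delaunay solutions, and the separate treatment of low and high eigenmodes in the linear problem, are those of Mazzeo and Pacard \cite{MP}. The use of the fact that the leading term of the scalar curvature has no low eigenmodes is taken from \cite{SS}; see also \cite{KMS}. For the high eigenmodes we use Agmon's weighted energy method \cite{Ag}. Splitting a gluing problem by a cutoff into two equations, solved one after the other, is in the spirit of del Pino, Kowalczyk and Wei \cite{dPKW}.

The paper is organized as follows. Section \ref{prelim} collects the preliminaries, including the linear estimate. In Section \ref{interior} we insert an end into an arbitrary conformal factor. In Section \ref{global} we prove the Main Theorem. Section \ref{multi} extends it to finitely many points with independent necksizes.

\section{Preliminaries}\label{prelim}

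\subsection{Notation}
We write $B_r$ for the ball of radius $r$ about $0\in\R^n$ and $\Delta$ for the Euclidean Laplacian. Let $\Pi$ be the $L^2(\Sph^{n-1})$-orthogonal projection onto the \emph{low eigenmodes}, spanned by $1,\theta_1,\dots,\theta_n$. We apply it on each sphere centered at $0$. It is bounded in every $L^s(\Sph^{n-1})$, $1\leq s\leq\infty$, and commutes with multiplication by radial functions. Set
\[
m=\frac{n-2}2,\qquad N(u)=m(m+1)|u|^{2/m}u,\qquad\text{so that}\quad N'(u)=(m+1)(m+2)|u|^{2/m}.
\]
The eigenvalues of $-\Delta_\theta+m^2$ on $\Sph^{n-1}$ are $m^2$ and $(m+1)^2$ on the low eigenmodes, and are at least $(m+2)^2$ on the others.

For $u>0$, the metric $u^{2/m}g$ has scalar curvature $n(n-1)$ exactly when
\[
H_g(u):=\cL_gu+N(u)=0,\qquad \cL_g=\Delta_g-c_nR_g,\qquad c_n=\frac{n-2}{4(n-1)}.
\]

\subsection{Delaunay-type solutions}
With $t=-\log|x|$, the function $|x|^{-m}v(t)$ solves $\Delta u+N(u)=0$ if and only if
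\[
v''-m^2v+N(v)=0.
\]
This ODE conserves the energy $(v')^2-m^2v^2+m^2|v|^{2+2/m}$. Its phase portrait is well known; see \cite[Proposition 1]{MP}. Let $\eps_*=(m/(m+1))^{m/2}$. For $0<\eps<\eps_*$ there is a periodic solution $v_\eps$ with minimum $\eps$, maximum greater than $\eps_*$, and negative energy. We translate it to have a \emph{maximum} at $t=0$, and denote its period by $T_\eps$. It is even, and decreasing on $[0,T_\eps/2]$. We also set $v_0=(\cosh t)^{-m}$, a solution of zero energy.

Since the energy is nonpositive,
\begin{equation}\label{vbound}
0<v_\eps\leq1,\qquad |v_\eps'|\leq mv_\eps\qquad(0\leq\eps<\eps_*).
\end{equation}
By the ODE, $v_\eps''$ and $v_\eps'''$ are uniformly bounded too. As $\eps\to0$ the energy tends to $0$, so $v_\eps(0)\to1$. Continuous dependence on initial data gives
\begin{equation}\label{vconv}
v_\eps\to v_0\ \text{ in }C^\infty_{\rm loc}(\R),\qquad T_\eps\to\infty.
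\end{equation}

For $R>0$, $a\in\R^n$ and $0<|x|$ with $|a||x|\leq1/2$, put
\[
u_{\eps,R,a}(x)=(|x|\omega)^{-m}v_\eps\Big(\log\frac{R\omega}{|x|}\Big),\qquad\omega=\big(1-2a\cdot x+|a|^2|x|^2\big)^{1/2}.
\]
This is the Kelvin transform of $y\mapsto|y-a|^{-m}v_\eps(\log(R|y-a|))$, so it solves $\Delta u+N(u)=0$. For $\eps=0$ it is the spherical solution $\big(2R/(R^2\omega^2+|x|^2)\big)^m$, which is smooth at the origin and has
\begin{equation}\label{jet}
u_{0,R,a}(0)=(2/R)^m,\qquad\nabla u_{0,R,a}(0)=2m(2/R)^ma.
\end{equation}

\begin{lemma}\label{del}
Let $(R,a)$ range over a compact subset of $(0,\infty)\times\R^n$. Write $D=u_{\eps,R,a}$ and $\bar D=u_{\eps,R,0}$. There are $r_0,c,C>0$ such that, for $0\leq\eps<\eps_*$ and $0<|x|\leq r_0$:
\begin{enumerate}
\item[a)] $c\max\{1,\eps|x|^{-m}\}\leq D\leq C|x|^{-m}$;
\item[b)] $|\nabla^j(D-\bar D)|\leq C|x|^{1-m-j}$ for $j=0,1,2$;
\item[c)] $|N'(D)-N'(\bar D)|\leq C|x|^{-1}$.
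\end{enumerate}
\end{lemma}

\begin{proof}
Take $r_0\leq\min\{1,R\}$ with $|a|r_0\leq1/2$ for all parameters. Let $J(t,l)=e^{-ml}v_\eps(t+l)$. With $t=\log(R/|x|)\geq0$ we have
\[
D=|x|^{-m}J(t,\log\omega),\qquad\bar D=|x|^{-m}J(t,0).
\]
The function $\log\omega$ is smooth and vanishes at $0$, and the derivatives of $J$ up to order three are uniformly bounded for bounded $l$. This gives b). By (\ref{vbound}), $|\partial_l\log J|\leq2m$, so $|\log(D/\bar D)|\leq C|x|$. Since $\eps\leq|x|^m\bar D\leq1$, we obtain c) and all of a) except $D\geq c$. Finally, $e^{mt}v_\eps(t)$ is nondecreasing by (\ref{vbound}), so $\bar D\geq R^{-m}v_\eps(0)\geq R^{-m}\eps_*$.
\end{proof}

\subsection{Function spaces}
Fix $s=2n$. For functions on $B_r\setminus\{0\}$, $r\leq1$, let
\[
\|f\|_\mu=\Big(\int_{B_r}\big(|x|^{-\mu}|f|\big)^s\frac{dx}{|x|^n}\Big)^{1/s}.
\]
This is finite if $f=O(|x|^{\mu'})$ with $\mu'>\mu$. We use the Banach spaces $X_r$ and $Y_r$ with norms
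\[
\|\phi\|_X=\sum_{j=0}^2\|\nabla^j\phi\|_{1/3-j},\qquad\|f\|_Y=\|f\|_{-8/5}+\|\Pi f\|_{-9/10}.
\]
The exponents are convenient choices, the same in every dimension. The Sobolev embedding on dyadic annuli and the boundedness of $\Pi$ give, with $C$ independent of $r$,
\begin{equation}\label{emb}
|\phi|+|x||\nabla\phi|\leq C|x|^{1/3}\|\phi\|_X,\qquad\|f\|_Y\leq C\|f\|_{-9/10}\leq Cr^{1/15}\|f\|_{-5/6}.
\end{equation}
By dominated convergence,
\begin{equation}\label{dom}
\left.\begin{array}{l}|f_i|\leq C|x|^{-3/2},\quad|\Pi f_i|\leq C|x|^{-5/6},\\[2pt]
f_i\to0\text{ locally uniformly in }B_r\setminus\{0\}\end{array}\right\}\quad\Longrightarrow\quad\|f_i\|_Y\to0.
\end{equation}

\subsection{The linearized operator}

\begin{proposition}\label{lin}
Let $I\subset(0,\infty)$ be a compact interval. For all small $\eps>0$, all $R\in I$ and $0<r\leq\min\{1,\min I\}$, there is a linear map $G_{\eps,R}:Y_r\to X_r$ such that
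\[
\big(\Delta+N'(u_{\eps,R,0})\big)G_{\eps,R}f=f\quad\text{in }B_r\setminus\{0\}.
\]
Its norm is bounded independently of $\eps$, $R$ and $r$. For fixed $\eps$ and $f$, the map $R\mapsto G_{\eps,R}f\in X_r$ is continuous.
\end{proposition}

\begin{proof}
It suffices to construct $G=G_{\eps,1}$ for $r=1$. Indeed, we then extend $f$ by zero and set $G_{\eps,R}f(x)=R^2\,G[f(R\,\cdot)](x/R)$. This is continuous in $R$ because dilations act continuously on weighted $L^s$ spaces.

Let $\|f\|_Y\leq1$. Write $Gf=|x|^{-m}\varphi(t,\theta)$ and $f=|x|^{-m-2}F(t,\theta)$, with $F=0$ for $t<0$. We will solve
\begin{equation}\label{cyl}
\partial_t^2\varphi+\Delta_\theta\varphi-m^2\varphi+V(t)\varphi=F\quad\text{on }\R\times\Sph^{n-1},
\end{equation}
where $V=N'(v_\eps)$, so that $0<V\leq(m+1)(m+2)$. The assumption on $f$ reads
\[
\|e^{(m+2/5)t}F\|_{L^s}+\|e^{(m+11/10)t}\,\Pi F\|_{L^s}\leq1.
\]
Fix $m+\frac13<\gamma<\beta<m+\frac25$. It is enough to find a solution, depending linearly on $F$, with
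\begin{equation}\label{goal}
\|\varphi\|_{L^2([j-1,j+2]\times\Sph^{n-1})}\leq Ce^{-\gamma j},\qquad j=0,1,2,\dots
\end{equation}
Interior $L^s$ estimates then bound the $W^{2,s}$ norm of $\varphi$ on $[j,j+1]\times\Sph^{n-1}$ by $Ce^{-\gamma j}$. Since $\gamma>m+\frac13$, summing over $j$ gives $\|Gf\|_X\leq C$.

\smallskip
\emph{Low eigenmodes.} Put $\kappa=m+1$. Each of the $n+1$ components of the projection of (\ref{cyl}) by $\Pi$ has the form $y''=qy+F_i$, where $q=m^2-V$ or $q=\kappa^2-V$. In both cases $|q+\kappa^2|\leq2\kappa^2$. Hence any solution of $y''=qy$ satisfies
\[
\big|(y'^2+\kappa^2y^2)'\big|=2|q+\kappa^2||yy'|\leq2\kappa(y'^2+\kappa^2y^2).
\]
The solution $K(\cdot,\tau)$ with $y(\tau)=0$, $y'(\tau)=1$ therefore obeys $|K(t,\tau)|+|\partial_tK(t,\tau)|\leq Ce^{\kappa|t-\tau|}$. We take
\[
y(t)=-\int_t^\infty K(t,\tau)F_i(\tau)\,d\tau.
\]
This solves $y''=qy+F_i$. Since $m+\frac{11}{10}>\kappa$, H\"older's inequality gives $|y(t)|\leq Ce^{-(m+11/10)t}$, which implies (\ref{goal}) for these components.

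\smallskip
\emph{High eigenmodes.} Let $F^\perp=F-\Pi F$. By H\"older's inequality, $\|e^{\beta t}F^\perp\|_{L^2}\leq C$. On the space $\{\varphi\in H^1(\R\times\Sph^{n-1}):\Pi\varphi=0\}$ we have
\begin{equation}\label{coer}
\int|\nabla\varphi|^2+(m^2-V)\varphi^2\geq\int\big((m+2)^2-V\big)\varphi^2\geq(m+2)\int\varphi^2.
\end{equation}
As $V$ is bounded, this form is coercive, and the Lax--Milgram theorem gives a weak solution $\varphi$ in this space with right hand side $F^\perp$. It is a solution against all test functions, because $V$ depends only on $t$.

Let $\psi(t)$ be bounded and Lipschitz. Testing the equation with $e^{2\psi}\varphi$ and applying (\ref{coer}) to $e^\psi\varphi$, we get
\[
\int\big((m+2)^2-V-\psi'^2\big)e^{2\psi}\varphi^2\leq\int e^{2\psi}|\varphi F^\perp|.
\]
Define $\Psi(t)$ to be $\beta$ times the measure of $\{\tau\in[0,t]:V(\tau)\leq1\}$ for $t\geq0$, and $0$ for $t<0$. Take $\psi=\min\{\Psi,L\}$, with $L>0$. Where $V>1$ we have $\psi'=0$, and elsewhere $|\psi'|\leq m+1$. So the coefficient on the left is at least $1$. Letting $L\to\infty$ gives
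\[
\|e^\Psi\varphi\|_{L^2}\leq\|e^{\beta t}F^\perp\|_{L^2}\leq C.
\]
Finally, choose $A>0$ with $N'(v_0(A))<1$. By (\ref{vconv}) and the monotonicity of $v_\eps$, the set $\{V>1\}$ lies in $[-A,A]+T_\eps\mathbb Z$ for small $\eps$. Since $T_\eps\to\infty$, it follows that for small $\eps$
\[
\Psi(t)\geq\beta\big(t-2A(t/T_\eps+2)\big)\geq\gamma t-4A\beta\qquad(t\geq0).
\]
This proves (\ref{goal}).
\end{proof}

\subsection{Conformal normal coordinates}
By \cite[Theorem 5.1]{LP}, for each $L\geq2$ there is a smooth metric $g$ conformal to $g_0$ such that $\det g_{ij}=1+O(|x|^L)$ in $g$-normal coordinates at $p$. We fix such a $g$ with $L=n$ and use these coordinates from now on. Put
\[
\sigma=[n/2]\geq m+\tfrac12,\qquad\cE=\cL_g-\Delta.
\]
The next lemma is the only place where (\ref{weyl}) enters. It is known (see \cite{B}, \cite{KMS}, \cite{SS}), and we include a proof for completeness.

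\begin{lemma}\label{cnc}
We have $g_{ij}=\delta_{ij}+O(|x|^\sigma)$ and $R_g=P+O(|x|^{\sigma-1})$, where $P=O(|x|^{\sigma-2})$ is a polynomial with $\Pi P=0$.
\end{lemma}

\begin{proof}
Suppose that $g=\delta+h+O(|x|^{d+1})$, where $h$ is homogeneous of degree $d\leq\sigma$. The Gauss lemma and the determinant condition give $h_{ij}x_j=0$ and $\tr h=0$. We first show that $h=0$ if $d<\sigma$. For $d=1$ this holds in any normal coordinates, so let $2\leq d<\sigma$. Then $n\geq6$.

The Taylor term of degree $d-2$ of the curvature tensor of $g$ is
\[
\rho_{ikjl}=\tfrac12(\partial_k\partial_jh_{il}+\partial_i\partial_lh_{kj}-\partial_i\partial_jh_{kl}-\partial_k\partial_lh_{ij}).
\]
From $h_{ij}x_j=0$ and Euler's identity,
\begin{equation}\label{rad}
\rho_{ikjl}x_kx_l=-\tfrac12d(d+1)h_{ij}.
\end{equation}
By (\ref{weyl}) and conformal invariance, $W_g=O(|x|^{\sigma-2})$. So $\rho$ has no Weyl part, that is,
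\[
\rho_{ikjl}=A_{ij}\delta_{kl}+A_{kl}\delta_{ij}-A_{il}\delta_{kj}-A_{kj}\delta_{il}
\]
for a symmetric tensor $A$. As $n\geq4$, the second Bianchi identity gives $\partial_kA_{ij}=\partial_iA_{kj}$. Hence $A=\nabla^2f$ for a homogeneous polynomial $f$ of degree $d$. The trace of (\ref{rad}) now reads
\[
|x|^2\Delta f+(n-2)d(d-1)f=0.
\]
The eigenvalues of $|x|^2\Delta$ on homogeneous polynomials of degree $d$ are the nonnegative numbers $2j(2d-2j+n-2)$, $0\leq2j\leq d$. Thus $f=0$, and $h=0$ by (\ref{rad}).

We may therefore take $d=\sigma$, and then $R_g=P+O(|x|^{\sigma-1})$ with $P=\partial_i\partial_jh_{ij}$. For any affine function $\ell$,
\[
\ell P=\partial_i\big(\ell\,\partial_jh_{ij}-h_{ij}\partial_j\ell\big).
\]
The vector field in parentheses is tangent to the spheres about $0$, since $x_ih_{ij}=0$ and $x_i\partial_jh_{ij}=-\tr h=0$. So $\ell P$ has zero integral on every ball about $0$, hence on every such sphere.
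\end{proof}

It follows that, near the origin,
\begin{equation}\label{Ephi}
|\cE\phi|\leq C|x|^{\sigma-2}\big(|\phi|+|x||\nabla\phi|+|x|^2|\nabla^2\phi|\big).
\end{equation}
For $D$ and $\bar D$ as in Lemma \ref{del}, part b) of that lemma then gives $\cE(D-\bar D)=O(|x|^{\sigma-1-m})=O(|x|^{-1/2})$. Since $\bar D$ is radial and the coordinates are normal,
\[
\cE\bar D=\big(\partial_r\log\sqrt{\det g}\big)\,\partial_r\bar D-c_nR_g\bar D=-c_nP\bar D+O(|x|^{-1/2}).
\]
Moreover $P\bar D=O(|x|^{-3/2})$ and $\Pi(P\bar D)=0$. We conclude that, uniformly for $0\leq\eps<\eps_*$ and $(R,a)$ in a compact set,
\begin{equation}\label{ED}
|\cE D|\leq C|x|^{-3/2},\qquad|\Pi\cE D|\leq C|x|^{-1/2}.
\end{equation}

\section{Interior Analysis}\label{interior}

Write $g_0=w_0^{2/m}g$, so that $w_0$ is smooth and positive and $H_g(w_0)=0$. Let
\[
\cK=\big\{w\in C^{1,1/2}(M):\|w-w_0\|_{C^{1,1/2}}\leq\tfrac12\min w_0\big\},
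\]
with the topology of $C^1(M)$. It is a compact convex set of positive functions. By (\ref{jet}), each $w\in\cK$ determines unique parameters $(R,a)$ such that $u_{0,R,a}$ has the same value and gradient as $w$ at $0$. They depend continuously on $w$, and so range over a compact set. In this section
\[
S=u_{0,R,a},\qquad D=u_{\eps,R,a},\qquad\bar D=u_{\eps,R,0},\qquad z=w-S.
\]
Constants are independent of $w$, $\eps$ and the radius $r$. By the choice of $(R,a)$,
\begin{equation}\label{z}
|z|\leq C|x|^{3/2}.
\end{equation}

\begin{proposition}\label{insert}
There are $r,\eps_1>0$ such that for each $\eps\in(0,\eps_1)$ and $w\in\cK$ there is a function $\Phi=\Phi_\eps(w)\in W^{2,s}_{\rm loc}(B_r\setminus\{0\})$ with the following properties.
\begin{enumerate}
\item[a)] $\cL_g\Phi+N(w+\Phi)-N(w)=0$ in $B_r\setminus\{0\}$.
\item[b)] $|w+\Phi-D|\leq C|x|^{1/3}\leq D/2$ in $B_r\setminus\{0\}$.
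\item[c)] On each annulus $\Omega=\{\varrho\leq|x|\leq r\}$, $\varrho>0$, the map $\Phi_\eps:\cK\to C^1(\Omega)$ is continuous, and $\sup_{w\in\cK}\|\Phi_\eps(w)\|_{C^1(\Omega)}\to0$ as $\eps\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We seek $\Phi=D-S+\phi$ with $\|\phi\|_X\leq1$. Then $w+\Phi=D+z+\phi$. Since $D\geq c$, (\ref{emb}) and (\ref{z}) show that for small $r$
\begin{equation}\label{small}
|z|+|\phi|\leq C|x|^{1/3}\leq D/2\quad\text{in }B_r\setminus\{0\},
\end{equation}
which gives b). Because $D$ and $S$ both solve $\Delta u+N(u)=0$, equation a) is equivalent to
\[
\big(\Delta+N'(\bar D)\big)\phi=-E-Q(\phi),
\]
where
\begin{align*}
E&=\cE(D-S)+\big[N(D+z)-N(D)\big]-\big[N(S+z)-N(S)\big],\\
Q(\phi)&=\cE\phi+N(D+z+\phi)-N(D+z)-N'(\bar D)\phi.
\end{align*}
So it suffices to find a fixed point of $\cN(\phi)=-G_{\eps,R}(E+Q(\phi))$ in the closed unit ball of $X_r$.

\smallskip
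\emph{The map $\cN$ contracts.} On the interval $[D/2,3D/2]$ we have $|N''|\leq CD^{2/m-1}$. By Lemma \ref{del} a), this is bounded if $m\geq2$, and is at most $C|x|^{m-2}$ if $m<2$. In both cases it is at most $C|x|^{-3/2}$. With (\ref{small}) and Lemma \ref{del} c), we get for $\|\phi\|_X\leq1$
\begin{equation}\label{pot}
|N'(D+z+\phi)-N'(\bar D)|\leq C|x|^{-3/2+1/3}+C|x|^{-1}\leq C|x|^{-7/6}.
\end{equation}
The mean value theorem, (\ref{pot}), and (\ref{Ephi}) with $\sigma\geq1$ give
\[
\|Q(\phi_1)-Q(\phi_2)\|_{-5/6}\leq C\|\phi_1-\phi_2\|_X
\]
on the unit ball. By (\ref{emb}) and Proposition \ref{lin}, $\cN$ has Lipschitz constant at most $Cr^{1/15}$ there. We now fix $r$ so that this is at most $1/2$.

\smallskip
\emph{The error tends to zero.} The two brackets in $E$ are $O(|x|^{-2}|z|)=O(|x|^{-1/2})$. The estimate (\ref{ED}) applies to both $D$ and $S$. Hence
\begin{equation}\label{Eb}
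|E|\leq C|x|^{-3/2},\qquad|\Pi E|\leq C|x|^{-1/2}.
\end{equation}
By (\ref{vconv}), $D-S\to0$ in $C^2$ on annuli as $\eps\to0$, uniformly in $w$. So $E\to0$ uniformly on annuli, uniformly in $w$, and (\ref{dom}) gives $\sup_{w\in\cK}\|E\|_Y\to0$.

Since $Q(0)=0$, it follows that for small $\eps$ the map $\cN$ sends the unit ball to itself. Its unique fixed point there satisfies $\|\phi\|_X\leq2\|\cN(0)\|_X\leq C\|E\|_Y$. This proves a) and, by (\ref{emb}), the limit in c).

\smallskip
\emph{Continuity.} Fix $\eps$, let $w_i\to w$ in $\cK$, and mark the objects associated with $w_i$ by a subscript $i$. Let $\phi$ be the fixed point for $w$. Then
\[
\|\phi_i-\phi\|_X\leq2\|\cN_i(\phi)-\cN(\phi)\|_X.
\]
We have $(R_i,a_i)\to(R,a)$, so $E_i-E$ and $Q_i(\phi)-Q(\phi)$ tend to zero uniformly on annuli. The first obeys the bounds (\ref{Eb}). In the second the term $\cE\phi$ cancels, and the rest is $O(|x|^{-5/6})$ by (\ref{pot}) and (\ref{emb}). By (\ref{dom}), both tend to zero in $Y_r$. Proposition \ref{lin} then gives $\cN_i(\phi)\to\cN(\phi)$ in $X_r$. Hence $\phi_i\to\phi$ in $X_r$, and c) follows from (\ref{emb}).
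\end{proof}

\section{Constant Scalar Curvature on $M\setminus\{p\}$}\label{global}

\begin{proof}[\bf Proof of the Main Theorem]
The map $H_g:W^{2,s}(M)\to L^s(M)$ is $C^1$. By conformal covariance, its derivative at $w_0$ is
\[
w_0f\longmapsto w_0^{1+2/m}(\Delta_{g_0}+n)f,
\]
which is an isomorphism by nondegeneracy. Since $s=2n$, the space $W^{2,s}(M)$ embeds in $C^{1,1/2}(M)$. The inverse function theorem therefore gives $\eta>0$ and a continuous map
\[
\mathcal I:\{f\in C^0(M):\|f\|_{C^0}\leq\eta\}\to W^{2,s}(M)
\]
with values in $\cK$, such that $H_g(\mathcal I(f))=f$ and $\mathcal I(0)=w_0$.

Take $r$ and $\Phi=\Phi_\eps(w)$ from Proposition \ref{insert}. Fix a smooth function $0\leq\chi\leq1$, supported in $B_r$ and equal to $1$ on $B_{r/2}$. For $w\in\cK$, define on $M\setminus\{p\}$
\[
\cR_\eps(w)=\cL_g(\chi\Phi)+N(w+\chi\Phi)-N(w).
\]
By Proposition \ref{insert} a), this vanishes outside the annulus $\{r/2\leq|x|\leq r\}$, and on the annulus it equals
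\[
2\langle\nabla\chi,\nabla\Phi\rangle_g+\Phi\,\Delta_g\chi+N(w+\chi\Phi)-N(w)-\chi\big[N(w+\Phi)-N(w)\big].
\]
By Proposition \ref{insert} c), $\cR_\eps$ is a continuous map from $\cK$ to $C^0(M)$, and it tends to zero uniformly on $\cK$ as $\eps\to0$.

Thus, for small $\eps$, the map $w\mapsto\mathcal I(-\cR_\eps(w))$ sends the compact convex set $\cK\subset C^1(M)$ continuously into itself. By Schauder's theorem it has a fixed point $w_\eps\in W^{2,s}(M)$. Set
\[
U_\eps=w_\eps+\chi\Phi_\eps(w_\eps),\qquad g_\eps=U_\eps^{2/m}g.
\]
Then $H_g(U_\eps)=H_g(w_\eps)+\cR_\eps(w_\eps)=0$ on $M\setminus\{p\}$. The function $U_\eps=(1-\chi)w_\eps+\chi(w_\eps+\Phi)$ is positive by Proposition \ref{insert} b), and it is smooth by elliptic regularity. This proves i).

As $\eps\to0$, we have $\cR_\eps(w_\eps)\to0$, so $w_\eps\to w_0$ in $C^1(M)$. By Proposition \ref{insert} c), $U_\eps\to w_0$ in $C^1$ on compact subsets of $M\setminus\{p\}$. Elliptic estimates upgrade this to smooth convergence, which is iii).

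On $B_{r/2}\setminus\{0\}$, Proposition \ref{insert} b) and Lemma \ref{del} a) give
\[
U_\eps=u_{\eps,R,a}+O(|x|^{1/3}),\qquad U_\eps\geq\tfrac12c\,\eps|x|^{-m},
\]
where $(R,a)$ are the parameters of $w_\eps$. The lower bound shows that $g_\eps$ is complete. Write $g_\eps=\hat U^{2/m}\hat g$, with $\hat U=|x|^mU_\eps$ and $\hat g=|x|^{-2}g$. In the coordinates $t=-\log|x|$, $\theta=x/|x|$, the metric $\hat g$ converges exponentially to $dt^2+d\theta^2$ with all derivatives. By Lemma \ref{del} b) and $m+\frac13\geq\frac56$,
\[
\hat U=v_\eps(t+\log R)+O(e^{-5t/6}).
\]
Finally, $\hat U$ solves $H_{\hat g}(\hat U)=0$ and is bounded above and away from zero. Elliptic estimates therefore bound each of its derivatives for large $t$. By interpolation, each derivative of $\hat U-v_\eps(t+\log R)$ decays exponentially. This proves ii).
\end{proof}

\section{Multiple point gluing}\label{multi}

The argument also gives the theorem of \cite{SS} for several points. There the necksizes are taken comparable to one another, a restriction which is not needed here.

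\begin{theorem}
Suppose that $g_0$ has scalar curvature $n(n-1)$ and is nondegenerate about $1$, and that (\ref{weyl}) holds at distinct points $p_1,\dots,p_k$. Then there is $\eps_0>0$ with the following property. For every $(\eps_1,\dots,\eps_k)\in(0,\eps_0)^k$, there is a complete metric on $M\setminus\{p_1,\dots,p_k\}$, conformal to $g_0$ and of scalar curvature $n(n-1)$, whose end at $p_i$ is asymptotically Delaunay with necksize $\eps_i$. These metrics converge smoothly to $g_0$ on compact subsets of $M\setminus\{p_1,\dots,p_k\}$ as $\max_i\eps_i\to0$.
\end{theorem}

\begin{proof}
The determinant condition is local, so we can choose one metric $g$ which gives conformal normal coordinates at every $p_i$. Apply Proposition \ref{insert} on disjoint balls about the $p_i$, with the same set $\cK$. This yields functions $\Phi^i_{\eps_i}(w)$, cutoffs $\chi_i$ and errors $\cR^i_{\eps_i}(w)$. If $\max_i\eps_i$ is small, the map $w\mapsto\mathcal I\big(-\sum_i\cR^i_{\eps_i}(w)\big)$ has a fixed point $w\in\cK$, by Schauder's theorem. As the cutoffs have disjoint supports, $w+\sum_i\chi_i\Phi^i_{\eps_i}(w)$ solves $H_g=0$ away from the $p_i$. Its remaining properties follow as in Section \ref{global}.
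\end{proof}

\end{document}
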